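\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\uv{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\xv{\boldsymbol{x}}
\def\yv{\boldsymbol{y}}
\def\zv{\boldsymbol{z}}
\def\sv{\boldsymbol{s}}
\def\wv{\boldsymbol{w}}
\def\av{\boldsymbol{a}}
\def\cv{\boldsymbol{c}}
\def\ones{\boldsymbol{1}}
\def\Ex{\mathbb{E}}
\def\prob{\mathbb{P}}
\def\real{\mathbb{R}}
\def\ints{\mathbb{Z}}
\def\Dy{\mathcal{D}}
\def\Bd{\mathcal{B}}
\def\Qc{\mathcal{Q}}

\begin{document}

\title{Finite-Delay Analog Transmission at Unknown SNR: Distortion Bounds and Lattice Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transmission of $k$ analog source samples over $n>k$ uses of a Gaussian channel is studied, where $k$ and $n$ are fixed and the signal-to-noise ratio (SNR) $\rho$ is known only at the receiver. With $b=n/k$, the distortion is at least of order $\rho^{-b}$, and the best known SNR-independent mapping misses this order by a factor $2^{O(\sqrt{\log\rho})}$. This paper determines the smallest possible factor. For nondecreasing $\varphi$, a single encoder with distortion $O(\rho^{-b}\varphi(\rho))$ exists if and only if $\int_1^\infty \varphi(\rho)^{-1/(2b-1)}\,d\rho/\rho$ is finite. Thus a loss of $(\log\rho)^{2b-1+\epsilon}$ is achievable and a loss of $(\log\rho)^{2b-1}$ is not. First, a lattice scheme is presented that uses one set of decision regions at all SNRs and tolerates arbitrary interference known at the transmitter. Next, a matching outer bound is proved for all encoders, with no regularity assumption. The results also give the exact order of the expected distortion under slow fading when the diversity order equals $b$.
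\end{abstract}

\section{Introduction}
\label{sec:intro}

Shannon~\cite{shannon} and Kotel'nikov~\cite{kotelnikov} viewed analog modulation as a mapping of the source into a signal space of higher dimension. They observed that a mapping which suppresses weak noise breaks down under stronger noise. Ziv~\cite{ziv} asked how well one modulator can perform over all SNRs, and showed under a regularity condition that its distortion cannot decay faster than $\rho^{-2}$, whatever the bandwidth. The rate-distortion bound, in contrast, is of order $\rho^{-b}$ for bandwidth ratio $b$. We call the ratio of the distortion to $\rho^{-b}$ the \emph{loss}. Shift-map and hybrid digital-analog codes achieve a polylogarithmic loss when they are tuned to the SNR~\cite{vaishampayan,kleiner,taherzadeh}. The work closest to ours is that of Taherzadeh and Khandani~\cite{taherzadeh}, who treated one source sample. They gave a family of mappings that together have bounded loss. They also gave a single fractal mapping that escapes Ziv's condition and has loss $2^{O(\sqrt{\log\rho})}$. To our knowledge, the smallest loss of a single mapping has remained open.

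The known converse techniques do not answer this question. Bounds for finite dimensions, such as that of Ingber \textit{et al.}~\cite{ingber}, consider one SNR at a time, and a bounded loss is achievable at any one SNR. Reznic \textit{et al.}~\cite{reznic} and Tian \textit{et al.}~\cite{tian} bounded the distortions at several SNRs jointly. However, their bounds hold for arbitrarily long codes, which do strictly better than codes of fixed length (Remark~\ref{rem:long}).

This paper settles the question for all $n>k$. We show that a nondecreasing function $\varphi$ is, up to a constant factor, an upper bound on the loss of some encoder exactly when
\begin{equation}
\int_1^\infty \frac{d\rho}{\rho\,\varphi(\rho)^{1/(2b-1)}}<\infty .
\label{eq:test}
\end{equation}
The treatment of the dirt and the channel gain follows Hindy and Nosratinia~\cite{hindy}, who studied the ergodic capacity of the fading dirty paper channel. Their transmitter subtracts the dirt modulo a lattice with no channel-dependent scaling (cf.~\cite{erez}). Their receiver uses the channel state only in an equalizer, after which the decision regions are fixed. Our scheme uses a hierarchy of lattices, in which one set of decision regions likewise serves every SNR. The source digits are interleaved as in~\cite{shannon} and separated as in~\cite{taherzadeh}. The difference is that our guard spaces are thin enough to have a summable total, so that the signal set is a Cantor set of positive volume.

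The main work is the outer bound, which shows that no encoder can avoid paying for such guard spaces. It uses a stopping-time decomposition of a kind familiar in harmonic analysis~\cite{david}. As an application, we determine the logarithmic factor in the expected distortion over a slow fading channel with critical diversity order.

Section~\ref{sec:prelim} gives the notation and the system model. Section~\ref{sec:inner} presents the lattice scheme. Section~\ref{sec:outer} proves the outer bound and shows that the two bounds meet. Slow fading is treated in Section~\ref{sec:fading}, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and Definitions}

Vectors are boldface, $\ones$ is the all-one vector, $\|\cdot\|$ is the Euclidean norm, and $\log$ is to base 2. The expectation of $Z$ restricted to an event $\mathcal{E}$ is $\Ex[Z;\mathcal{E}]$. The integers $n>k\ge1$ are fixed, and
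\begin{equation}
b=\frac nk,\qquad \beta=2b-1,\qquad \theta=\frac1{2n},\qquad \eta=\frac14\min\{1,b-1\}.
\end{equation}
A \emph{constant} depends only on $k$, $n$ and the source distribution. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\subsection{Lattices}

Only cubic lattices $\ell\ints^n$ are needed. The point of $[0,1)^n$ that is congruent to $\vv$ modulo $\ints^n$ is denoted $[\vv]\bmod\ints^n$. The nested lattices $2^{-j}\ints^n$ divide $[0,1)^n$ into half-open dyadic cubes. The set of those with side $2^{-j}$ is $\Dy_j$, and $j$ is their \emph{level}. Each $A\in\Dy_j$ has $2^n$ \emph{children} in $\Dy_{j+1}$. The cube concentric with $A$ and with three times its side is $3A$.

\subsection{System Model}

The source $\uv\in[0,1)^k$ has a bounded density. Gaussian sources are covered in Remark~\ref{rem:gauss}. The channel output is
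\begin{equation}
\yv=h(\xv+\sv)+\wv ,
\label{eq:channel}
\end{equation}
where $\wv\sim\mathcal{N}(\boldsymbol{0},\boldsymbol{I}_n)$ is independent of $(\uv,\xv)$. The dirt $\sv\in\real^n$ is arbitrary and known only at the transmitter, and $\sv=\boldsymbol{0}$ gives the classical problem. The gain $h\neq0$ is known only at the receiver. We put $\rho=h^2$ and $\sigma=\rho^{-1/2}$.

An encoder is any measurable, possibly randomized, map from $(\uv,\sv)$ to $\xv\in\real^n$ with $\Ex\|\xv\|^2\le n$ for every $\sv$. It does not depend on $h$. Its distortion and its loss are
\begin{equation}
D(\rho)=\inf_{\hat{\uv}}\,\sup_{\sv}\,\Ex\|\uv-\hat{\uv}(\yv,h)\|^2,\qquad L(\rho)=\rho^{b}D(\rho).
\end{equation}
The function $D$ is nonincreasing, because the receiver can add noise.

\section{Lattice Coding Inner Bound}
\label{sec:inner}

\begin{theorem}
\label{thm:inner}
Let $\varphi:[1,\infty)\to[1,\infty)$ be nondecreasing, and suppose that the integral $I(\varphi)$ in~\eqref{eq:test} is finite. Then there is an encoder with
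\begin{equation}
L(\rho)\lesssim\big(1+I(\varphi)\big)^{\beta}\,\varphi(\rho)\qquad\text{for all }\rho\ge1 .
\label{eq:inner}
\end{equation}
This is achieved by a decoder that depends on $h$ only through the equalized output $\yv/h$.
\end{theorem}

\begin{proof}
Let $q=2^k$. For $t\ge1$ define
\begin{equation}
g_t=\frac{\varphi(q^{2(t-1)})^{-1/\beta}}{4S},\qquad S=\sum_{t\ge1}\varphi(q^{2(t-1)})^{-1/\beta}\le1+I(\varphi).
\end{equation}
The sequence $g_t$ is nonincreasing and sums to $1/4$. The guard widths and the lattice spacings are
\begin{equation}
\gamma_t=g_tq^{-t},\qquad \ell_t=q^{-t}\Big(1-2\sum_{i<t}g_i\Big).
\end{equation}
They satisfy
\begin{equation}
\ell_t=q\,\ell_{t+1}+2\gamma_t,\qquad \tfrac12q^{-t}\le\ell_t\le q^{-t},\qquad \gamma_t\ge2\gamma_{t+1}.
\label{eq:spacing}
\end{equation}

{\em Encoding:} Expand the coordinates of $\uv$ in base $2^n$. The $t$-th digits form one of $2^{nk}=q^n$ vectors, which a fixed bijection maps to $\av_t\in\{0,\ldots,q-1\}^n$. Thus $\av_1,\ldots,\av_t$ identify a source cube of side $2^{-nt}=q^{-bt}$. The codeword and the transmitted signal are
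\begin{equation}
\cv=\sum_{t\ge1}(\ell_t\av_t+\gamma_t\ones),\qquad \xv=[\cv-\sv]\bmod\ints^n .
\end{equation}
The power constraint holds since $\xv\in[0,1)^n$. With $\av_1,\ldots,\av_t$ we associate the stage-$t$ cell
\begin{equation}
\mathcal{C}_t=\sum_{i\le t}\ell_i\av_i+\sum_{i<t}\gamma_i\ones+[0,\ell_t)^n .
\end{equation}
The stage-1 cells tile $[0,1)^n$. By~\eqref{eq:spacing}, removing a margin of width $\gamma_t$ from every face of $\mathcal{C}_t$ leaves a cube that is tiled by its $q^n$ stage-$(t+1)$ cells. The codeword lies in $\mathcal{C}_t$ for all $t$.

{\em Decoding:} The receiver equalizes and reduces modulo the lattice, which removes the dirt:
\begin{equation}
\yv'=[\yv/h]\bmod\ints^n=[\cv+\wv/h]\bmod\ints^n .
\end{equation}
It finds the last stage at which some cell contains $\yv'$, and outputs the center of the corresponding source cube. If there is no last stage, it outputs the limit of these centers. The cells do not depend on $h$.

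{\em Distortion analysis:} Let $\mathcal{E}_t$ be the event $\cv+\wv/h\notin\mathcal{C}_t$. Outside $\mathcal{E}_t$ the squared error is at most $kq^{-2bt}$. Therefore
\begin{equation}
D(\rho)\le k\sum_{t\ge1}q^{-2b(t-1)}\,\prob(\mathcal{E}_t).
\label{eq:union}
\end{equation}
The event $\mathcal{E}_t$ requires the noise to reach the boundary of $\mathcal{C}_t$, and few codewords are near that boundary.

\begin{lemma}
\label{lem:boundary}
The distance $r_t$ from $\cv$ to the boundary of $\mathcal{C}_t$ satisfies $r_t\ge\gamma_t$, and $\prob(r_t\le r)\lesssim q^tr$ for all $r>0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:boundary}.
\end{proof}

Conditioning on $\wv$ and using $\Ex[\|\wv\|e^{\|\wv\|^2/4}]<\infty$ gives
\begin{equation}
\prob(\mathcal{E}_t)\lesssim q^t\sigma\,\Ex\big[\|\wv\|;\,\sigma\|\wv\|\ge\gamma_t\big]\lesssim q^t\sigma\,e^{-\gamma_t^2/(4\sigma^2)} .
\end{equation}
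Let $\tau$ be the first $t\ge1$ with $\gamma_t\le\sigma$. For $1\le l<\tau$ we have $\gamma_{\tau-l}>2^{l-1}\sigma$ by~\eqref{eq:spacing}. Hence~\eqref{eq:union} yields
\begin{equation}
D(\rho)\lesssim\sigma q^{-\beta\tau}\Big(\sum_{l\ge0}q^{-\beta l}+\sum_{l\ge1}q^{\beta l}e^{-4^{l-2}}\Big)\lesssim\sigma q^{-\beta\tau}\le\sigma^{2b}g_\tau^{-\beta},
\end{equation}
where the last step uses $q^{-\tau}=\gamma_\tau/g_\tau\le\sigma/g_\tau$. Finally, $q^{2(\tau-1)}\le\rho$. This is clear for $\tau=1$, and otherwise it follows from $\sigma<\gamma_{\tau-1}\le q^{-(\tau-1)}$. So $g_\tau^{-\beta}\le(4S)^\beta\varphi(\rho)$, which proves~\eqref{eq:inner}.
\end{proof}

\begin{remark}
The exponent $2b-1$ has a simple origin. A guard of relative width $g$ uses a fraction of order $g$ of the signal volume. When the noise is as wide as the guard, the cell has side about $\sigma/g$. A fraction of order $g$ of the codewords then crosses the guard, with squared error of order $(\sigma/g)^{2b}$. The resulting loss is $g^{-(2b-1)}$, and~\eqref{eq:test} says that the guards have a finite total.
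\end{remark}

\section{Outer Bound}
\label{sec:outer}

We sample the SNR at $\rho_j=4^j/(16n)$ and consider the average loss
\begin{equation}
\bar L(J)=\frac1J\sum_{j=J}^{2J}L(\rho_j).
\end{equation}

\begin{theorem}
\label{thm:outer}
Every encoder satisfies $L(\rho)\gtrsim1$ for $\rho\ge1$, and
\begin{equation}
\sum_{J\in\{1,2,4,8,\ldots\}}J\,\bar L(J)^{-1/\beta}\lesssim1 .
\label{eq:outer}
\end{equation}
\end{theorem}

The idea of the proof is as follows. Inside a cube of the signal space, the source must take a spread of values. If the distortion decays faster than $\sigma^2$, the source cannot acquire this spread gradually. It must jump, at places where the distribution of $\xv$ is uneven. A concave functional limits the total unevenness over all scales.

It suffices to take $\sv=\boldsymbol{0}$. By Markov's inequality, $\xv\in[-2\sqrt n,2\sqrt n)^n$ with probability at least $3/4$. We translate and scale the signal space so that this cube becomes $[0,1)^n$. At SNR $\rho_j$ the receiver then observes $\xv$ in white Gaussian noise of standard deviation $2^{-j}$. For $A\in\Dy_j$ define
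\begin{align}
\mu(A)&=\prob(\xv\in A),\qquad p(A)=2^{nj}\mu(A),\\
V(A)&=\min_{\vv\in\real^k}\Ex\big[\|\uv-\vv\|^2;\,\xv\in3A\big],\\
\Delta(A)&=2^{-nj}\Big(p(A)^{1-\theta}-2^{-n}\sum_{A'\text{ child of }A}p(A')^{1-\theta}\Big).
\end{align}
These are the mass, the density, the local distortion and the unevenness of $A$.

\begin{lemma}
\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[(a)] $\sum_{A\in\Dy_j}V(A)\lesssim4^{-bj}L(\rho_j)$.
\item[(b)] There is a constant $c_0>0$ such that, if $\mu(A)>0$ and $\delta_A=c_0\mu(A)^{1/k}$, then $\prob(\|\uv-\vv\|\le\delta_A\mid\xv\in A)\le1/2$ for every $\vv$. In particular, $V(A)\gtrsim\mu(A)^{1+2/k}$.
\item[(c)] $\Delta(A)\ge0$, and the sum of $\Delta(A)$ over all cubes of all levels is at most~$1$.
\item[(d)] If $\mu(A)>0$, $0<\epsilon\le1$, and some child $A'$ has $|p(A')/p(A)-1|>\epsilon$, then $\Delta(A)\gtrsim\epsilon^2\mu(A)\,p(A)^{-\theta}$.
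\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}

The main step is the next lemma. It states that no cube can have both little unevenness and little distortion.

\begin{lemma}
\label{lem:local}
Let $Q\in\Dy_i$ with $\mu(Q)>0$. Let $d\ge0$ and $N\ge j_0\triangleq i+d$ be integers, and put
\begin{align}
\Gamma(Q)&=\sum_{j=i}^{N-1}2^{-\eta|j-j_0|}\sum_{A\in\Dy_j,\,A\subseteq Q}\Delta(A),
&G&=\frac{p(Q)^{\theta}\,\Gamma(Q)}{\mu(Q)},\\
W(Q)&=\sum_{j=j_0}^{N}2^{-\eta(j-j_0)}\,4^{bj}\sum_{A\in\Dy_j,\,A\subseteq Q}V(A),
&H&=\frac{p(Q)^{-2/k}\,W(Q)}{\mu(Q)}.
\end{align}
Then
\begin{equation}
1\lesssim2^dG+2^{-(b-1)d}\sqrt H\,\Big(\sqrt G+2^{-\eta(N-j_0)}\Big).
\label{eq:local}
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
The $2^{nj}$ cubes of $\Dy_j$ have total mass at least $3/4$, so $\sum_{A\in\Dy_j}\mu(A)^{1+2/k}\gtrsim4^{-bj}$ by convexity. Lemma~\ref{lem:basic}(a),(b) then gives $L(\rho_j)\gtrsim1$ for all $j\ge0$. Since $D$ is nonincreasing, the first claim follows.

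Fix $J$ and write $\bar L=\bar L(J)$. We will find a constant $J_0$ such that
\begin{equation}
J\ge J_0\ \text{ and }\ \bar L\le2^{\eta J/8}\quad\Longrightarrow\quad J\,\bar L^{-1/\beta}\lesssim\sum_{j=J}^{2J-1}\sum_{A\in\Dy_j}\Delta(A).
\label{eq:block}
\end{equation}
This implies~\eqref{eq:outer}. Indeed, the ranges $[J,2J-1]$ are disjoint for distinct powers of two, so the terms covered by~\eqref{eq:block} have a bounded sum by Lemma~\ref{lem:basic}(c). The terms with $\bar L>2^{\eta J/8}$ are dominated by a convergent series, and those with $J<J_0$ are bounded by the first claim.

{\em Choice of a density:} Consider the levels $i$ with $J\le i\le3J/2$. At each of them, the cubes with $p<1/4$ have total mass at most $1/4$, so the others have total mass at least $1/2$. For an integer $\kappa\ge-2$, let $\Qc_\kappa$ be the set of cubes at these levels with $2^\kappa\le p(Q)<2^{\kappa+1}$. Put $M_\kappa=\sum_{Q\in\Qc_\kappa}\mu(Q)$. Then $\sum_\kappa M_\kappa\ge J/4$. Since $\sum_{\kappa\ge-2}2^{-\theta\kappa}$ is a constant, we can fix $\kappa$ with
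\begin{equation}
M_\kappa\gtrsim J\,2^{-\theta\kappa}.
\label{eq:class}
\end{equation}

{\em Choice of a depth:} For $Q\in\Dy_i$, Lemma~\ref{lem:basic}(b) gives $4^{bi}V(Q)\gtrsim\mu(Q)\,p(Q)^{2/k}$. Summing over $\Qc_\kappa$ and using Lemma~\ref{lem:basic}(a), we obtain $J\bar L\gtrsim M_\kappa2^{2\kappa/k}$. Now $2\theta\beta=2/k-2\theta$ and $\kappa\ge-2$, so~\eqref{eq:class} gives
\begin{equation}
\bar L\gtrsim2^{(2/k-\theta)\kappa}\gtrsim2^{2\theta\beta\kappa}.
\end{equation}
Let $d$ be the smallest nonnegative integer with $2^d\ge\bar L^{1/\beta}2^{-2\theta\kappa}$. By the last display and the assumption on $\bar L$,
\begin{equation}
2^d\asymp\bar L^{1/\beta}2^{-2\theta\kappa},\qquad d\le\frac{\eta J}8+2 .
\label{eq:depth}
\end{equation}
We apply Lemma~\ref{lem:local} to the cubes of $\Qc_\kappa$ with this $d$ and with $N=2J$. For large $J$ this is allowed, since $N-j_0\ge J/2-d\ge0$.

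{\em Cubes of small distortion:} For each $j$, the weights $2^{-\eta(j-i-d)}$ have a bounded sum over $i\le j-d$. Lemma~\ref{lem:basic}(a) therefore gives $\sum_{Q\in\Qc_\kappa}W(Q)\lesssim J\bar L$. Call $Q\in\Qc_\kappa$ \emph{good} if $W(Q)\le K2^{\theta\kappa}\bar L\,\mu(Q)$. By~\eqref{eq:class} and Markov's inequality, the masses of the good cubes sum to at least $M_\kappa/2$ when $K$ is a large enough constant. For a good cube,
\begin{equation}
H\lesssim2^{(\theta-2/k)\kappa}\bar L\lesssim2^{-2\theta\beta\kappa}\bar L\le2^{\beta d}.
\end{equation}
Thus~\eqref{eq:local} becomes
\begin{equation}
1\lesssim2^dG+\sqrt{2^dG}+2^{d/2-\eta(J/2-d)} .
\end{equation}
By~\eqref{eq:depth}, the last term is at most $2^{2-3\eta J/8}$. If $J$ exceeds a suitable constant $J_0$, it follows that $2^dG\gtrsim1$. Equivalently, $\Gamma(Q)\gtrsim2^{-d-\theta\kappa}\mu(Q)$ for every good cube.

{\em Summation:} From~\eqref{eq:class} and~\eqref{eq:depth},
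\begin{equation}
\sum_{Q\text{ good}}\Gamma(Q)\gtrsim J\,2^{-d-2\theta\kappa}\asymp J\,\bar L^{-1/\beta}.
\end{equation}
A cube $A\in\Dy_j$ lies in at most one cube of each level $i$, and $\sum_i2^{-\eta|j-i-d|}\lesssim1$. Hence the left side is at most a constant times the double sum in~\eqref{eq:block}. This proves~\eqref{eq:block} and the theorem.
\end{proof}

The inner and outer bounds meet, which is the main result of the paper.

\begin{corollary}
\label{cor:test}
Let $\varphi:[1,\infty)\to[1,\infty)$ be nondecreasing. An encoder with $D(\rho)=O(\rho^{-b}\varphi(\rho))$ as $\rho\to\infty$ exists if and only if~\eqref{eq:test} holds. This is true both with and without dirt.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:inner}. Conversely, such an encoder has $\bar L(J)=O(\varphi(\rho_{2J}))$. By Theorem~\ref{thm:outer}, the terms $J\varphi(\rho_{2J})^{-1/\beta}$ are summable over all large powers of two. Since $\varphi$ is nondecreasing, the part of the integral in~\eqref{eq:test} between $\rho_{2J}$ and $\rho_{4J}$ is at most $(2\ln4)\,J\varphi(\rho_{2J})^{-1/\beta}$.
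\end{proof}

For example, with one sample and two channel uses, the distortion of a single mapping can be $O(\rho^{-2}(\log\rho)^{3+\epsilon})$ for any $\epsilon>0$. It cannot be $O(\rho^{-2}(\log\rho)^3)$. Over a finite range of SNRs the answer is as follows.

\begin{corollary}
\label{cor:range}
For $P\ge2$, with infima taken over all encoders,
\begin{equation}
\inf\,\sup_{1\le\rho\le P}L(\rho)\;\asymp\;\inf\,\frac1{\ln P}\int_1^PL(\rho)\,\frac{d\rho}\rho\;\asymp\;(\log P)^{2b-1}.
\end{equation}
\end{corollary}

\begin{proof}
The average is at most the supremum. For the upper bound, apply Theorem~\ref{thm:inner} to $\varphi(\rho)=\max\{1,\rho/P\}$, for which $I(\varphi)=\ln P+\beta$. For bounded $P$, the lower bound follows from $L\gtrsim1$. For large $P$, let $J$ be the largest power of two with $\rho_{2J}\le P$, so that $J\asymp\log P$. Since $D$ is nonincreasing, $L(\rho)\ge4^{-b}L(\rho_j)$ on $[\rho_{j-1},\rho_j]$. The integral is therefore at least a constant times $J\bar L(J)$, and $\bar L(J)\gtrsim J^\beta$ by~\eqref{eq:outer}.
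\end{proof}

\begin{remark}
\label{rem:gauss}
Without dirt, both corollaries also hold for a Gaussian source. The proof of Theorem~\ref{thm:outer} uses only the boundedness of the density. For Theorem~\ref{thm:inner}, write $\uv=\zv+\uv'$ with $\zv\in\ints^k$ and $\uv'\in[0,1)^k$, and note that $\uv'$ has a bounded density. Send $3(\zv,\boldsymbol{0})+\cv(\uv')$, scaled by a constant at most one to meet the power constraint. The receiver finds $\zv$ by rounding and then decodes as before. The rounding is correct unless $\sigma\|\wv\|\gtrsim1$. In that case the error is at most a constant times $1+\sigma\|\wv\|$, which adds $O(\sigma^{2b})$ to the distortion.
\end{remark}

\begin{remark}
\label{rem:long}
The exponent $2b-1$ is an effect of finite delay. Consider a Gaussian source, unlimited block length, and the SNRs $2^1,\ldots,2^J$. Use superposition coding with successive refinement, as in~\cite{tian}, and leave power $\pi_j=\min\{1,J2^{-j}\}$ below layer $j$, with $\pi_0=1$. Each nonempty layer has rate at least $\frac12\log(\pi_{j-1}/\pi_j)-\frac12\log(1+1/J)$. The receiver with SNR $2^j$ thus collects at least $\frac12\log(2^j/(eJ))$ bits per channel use, so the loss on $[1,P]$ is $O((\log P)^b)$. By Corollary~\ref{cor:range}, codes of any fixed length are worse by a factor at least of order $(\log P)^{b-1}$.
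\end{remark}

\section{Slow Fading Channel}
\label{sec:fading}

Now let $h$ be random, constant over the $n$ channel uses, and Nakagami-$m$ distributed with $\Ex[h^2]=P$. The encoder may depend on $P$ but not on $h$. For long codes, the expected distortion decays with exponent $\min\{b,m\}$~\cite{gunduz}. At the critical value $m=b$, all SNR scales between $1$ and $P$ carry comparable weight, and the preceding results give the exact order at finite delay.

\begin{theorem}
\label{thm:fading}
Under Nakagami-$m$ fading with $m=b$ and $P\ge2$, the infimum over all encoders of the expected distortion satisfies
\begin{equation}
\inf\,\Ex[D(\rho)]\asymp P^{-b}(\log P)^{2b}.
\end{equation}
\end{theorem}

\begin{proof}
The density of $\rho$ is a constant times $P^{-b}\rho^{b-1}e^{-b\rho/P}$. Hence
\begin{equation}
\Ex[D(\rho);\,1\le\rho\le P]\asymp P^{-b}\int_1^PL(\rho)\,\frac{d\rho}\rho ,
\end{equation}
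and Corollary~\ref{cor:range} gives the lower bound. For the upper bound, use the encoder in the proof of that corollary. The range $1\le\rho\le P$ contributes $O(P^{-b}(\log P)^{2b})$. The event $\rho<1$ has probability $O(P^{-b})$, and $D\le k$ there. For $\rho>P$ we have $D(\rho)\le D(P)\lesssim P^{-b}(\log P)^{2b-1}$.
\end{proof}

For instance, let one real sample be sent over two real channel uses, with Rayleigh fading and two receive antennas combined at the receiver. Then $m=b=2$, and the optimal expected distortion is of order $P^{-2}(\log P)^4$.

\section{Conclusion}
\label{sec:conc}

This paper determines how closely one finite-dimensional mapping can follow the rate-distortion bound at all SNRs. The answer is the integral test~\eqref{eq:test}, and the smallest worst-case loss over the range $[1,P]$ is of order $(\log P)^{2b-1}$. A lattice scheme with fixed decision regions achieves these limits, even in the presence of arbitrary dirt. The outer bound covers all encoders, including discontinuous and randomized ones. The constants depend on the dimensions and have not been optimized, so the transition from fixed to unlimited block length is left open.

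\appendices

\section{Proof of Lemma~\ref{lem:boundary}}
\label{app:boundary}

Fix a coordinate, and let $a_i$ be that coordinate of $\av_i$. Telescoping~\eqref{eq:spacing} gives $\ell_t=\sum_{i>t}(q-1)\ell_i+2\sum_{i\ge t}\gamma_i$. The distances from $\cv$ to the two faces of $\mathcal{C}_t$ normal to this coordinate are therefore
\begin{equation}
\sum_{i\ge t}\gamma_i+\sum_{i>t}\ell_ia_i\qquad\text{and}\qquad\sum_{i\ge t}\gamma_i+\sum_{i>t}\ell_i(q-1-a_i).
\end{equation}
Both are at least $\gamma_t$.

If $r\ge\ell_t$, the probability bound is trivial. Otherwise let $l\ge0$ be the largest integer with $\ell_{t+l}>r$. If $r_t\le r$, then in some coordinate the digits $a_{t+1},\ldots,a_{t+l}$ are all $0$ or all $q-1$. For a uniform source the digits are independent and uniform, so this has probability at most $2nq^{-l}$. A bounded density changes this bound by a constant factor. Finally, $r\ge\ell_{t+l+1}\ge\frac12q^{-t-l-1}$ gives $q^{-l}\lesssim q^tr$.

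\section{Proof of Lemma~\ref{lem:basic}}
\label{app:basic}

(a) Let $\phi$ be the density of the scaled noise at SNR $\rho_j$. If $\yv\in A\in\Dy_j$ and $\xv\in3A$, then $\|\yv-\xv\|\le2\sqrt n\,2^{-j}$, so $\phi(\yv-\xv)\gtrsim2^{nj}$. For any decoder $\hat{\uv}$, the mean squared error is thus at least
\begin{equation}
\sum_{A\in\Dy_j}\int_A\Ex\big[\|\uv-\hat{\uv}(\yv)\|^2\phi(\yv-\xv);\,\xv\in3A\big]\,d\yv\gtrsim\sum_{A\in\Dy_j}V(A).
\end{equation}
It remains to note that $D(\rho_j)\asymp4^{-bj}L(\rho_j)$.

(b) Since the density is bounded, $\prob(\|\uv-\vv\|\le\delta)\lesssim\delta^k$ uniformly in $\vv$. For small $c_0$ and $\delta=\delta_A$, this probability is at most $\mu(A)/2$. Hence $V(A)\ge\mu(A)\delta_A^2/2$.

(c) The density $p(A)$ is the average of the densities of the children, so $\Delta(A)\ge0$ by concavity. Put $Z_j=2^{-nj}\sum_{A\in\Dy_j}p(A)^{1-\theta}$. Then $\sum_{A\in\Dy_j}\Delta(A)=Z_j-Z_{j+1}$, with $Z_j\ge0$ and $Z_0\le1$.

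(d) Let $\psi(x)=1+(1-\theta)(x-1)-x^{1-\theta}$. This function is convex with $\psi(1)=\psi'(1)=0$, and $\psi''\gtrsim1$ on $(0,2]$. So $\psi(x)\gtrsim\min\{1,(x-1)^2\}$ for $x\ge0$. The claim follows from the identity
\begin{equation}
\Delta(A)=\mu(A)\,p(A)^{-\theta}\,2^{-n}\sum_{A'\text{ child of }A}\psi\big(p(A')/p(A)\big).
\end{equation}

\section{Proof of Lemma~\ref{lem:local}}
\label{app:local}

All cubes in this proof are dyadic subcubes of $Q$ of level at most $N$. Two disjoint cubes are \emph{adjacent} if their boundaries meet in a set of positive $(n-1)$-dimensional area.

\subsection{Stopping rule}

Let $\epsilon_j=\frac12\,2^{-\eta|j-j_0|}$. We define \emph{active} cubes recursively, starting with $Q$. An active cube $A$ of level $j$ is a \emph{leaf} if $j=N$, or if some child $A'$ has $|p(A')/p(A)-1|>\epsilon_j$. Otherwise all its children are active. The leaves partition $Q$. Since $\epsilon_j\le1/2$ and $\sum_j\epsilon_j\lesssim1$, every active cube $A$ of level $j$ satisfies
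\begin{equation}
p(A)\asymp p(Q),\qquad\text{that is,}\qquad\mu(A)\asymp2^{-n(j-i)}\mu(Q).
\label{eq:flat}
\end{equation}
By Lemma~\ref{lem:basic}(d), \eqref{eq:flat} and the definition of $G$, the leaves of level $l<N$ have total mass at most a constant times
\begin{equation}
\epsilon_l^{-2}\,p(Q)^\theta\,2^{\eta|l-j_0|}\,\Gamma(Q)\asymp2^{3\eta|l-j_0|}\,G\,\mu(Q).
\end{equation}

Let $\Bd_j$ be the set of active cubes of level $j$ that are leaves, or are adjacent to a leaf of level at most $j$. Write $\mu(\Bd_j)$ for their total mass. A leaf of level $l\le j$ is adjacent to at most $2n\,2^{(n-1)(j-l)}$ cubes of level $j$. By~\eqref{eq:flat}, the active ones among them have total mass at most a constant times $2^{l-j}$ times the mass of the leaf. Since $3\eta\le3/4$, we obtain
\begin{equation}
\mu(\Bd_j)\lesssim\sum_{l\le j}2^{l-j}\,2^{3\eta|l-j_0|}\,G\mu(Q)\lesssim2^{3\eta|j-j_0|}\,G\mu(Q),\qquad j<N.
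\label{eq:mass}
\end{equation}
For $j=N$ we use only $\mu(\Bd_N)\le\mu(Q)$.

\subsection{Jumps between leaves}

Put $\delta=\delta_Q$, and equip $\real^k$ with the metric $\varrho(\vv,\vv')=\min\{\delta,\|\vv-\vv'\|\}$. For an active cube $A$ let
\begin{equation}
\bar{\uv}(A)=\Ex[\uv\mid\xv\in A],\qquad\omega(A)=\min\Big\{\delta,\sqrt{V(A)/\mu(A)}\Big\}.
\end{equation}
Let $\vv_A$ attain the minimum that defines $V(A)$. For any active $B\subseteq3A$, Jensen's inequality gives $\|\bar{\uv}(B)-\vv_A\|^2\le V(A)/\mu(B)$. If $B$ is an active child of $A$, or an adjacent active cube of the same level, then $\mu(B)\asymp\mu(A)$ by~\eqref{eq:flat}. In both cases, therefore,
\begin{equation}
\varrho\big(\bar{\uv}(A),\bar{\uv}(B)\big)\lesssim\omega(A).
\label{eq:step}
\end{equation}
Moreover, $\Ex[\|\uv-\bar{\uv}(A)\|^2\mid\xv\in A]\le V(A)/\mu(A)$, so that
\begin{equation}
\Ex\big[\varrho(\uv,\bar{\uv}(A))\mid\xv\in A\big]\le\omega(A).
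\label{eq:inside}
\end{equation}

Define $F$ on $Q$ by $F=\bar{\uv}(R)$ on each leaf $R$. Let $R$ and $R'$ be adjacent leaves of levels $l\le l'$. Their interface is a face of $R'$. For $l\le j\le l'$, let $A_j$ be the level-$j$ cube containing $R'$. Each $A_j$ is active and adjacent to $R$, so $A_j\in\Bd_j$, and the interface lies in the boundary of $A_j$. Applying~\eqref{eq:step} along the chain $R,A_l,\ldots,A_{l'}=R'$ gives
\begin{equation}
\varrho\big(\bar{\uv}(R),\bar{\uv}(R')\big)\lesssim\sum_{j=l}^{l'}\omega(A_j).
\end{equation}
Let $T$ be the sum, over all interfaces, of the area times the jump of $F$ in the metric $\varrho$. Distinct interfaces overlap in area zero, and a level-$j$ cube has boundary area $2n\,2^{-(n-1)j}$. Hence
\begin{equation}
T\lesssim\sum_{j=i}^N2^{-(n-1)j}\sum_{A\in\Bd_j}\omega(A).
\label{eq:tv}
\end{equation}

\subsection{Spread of the source in $Q$}

Let $\zv,\zv'$ be independent and uniform on $Q$. Move from $\zv$ to $\zv'$ by changing one coordinate at a time. Each move is along a line parallel to an axis, and the other $n-1$ coordinates of that line are uniformly distributed. The line therefore crosses a given interface normal to it with probability $2^{(n-1)i}$ times the area of the interface. The triangle inequality, together with~\eqref{eq:tv} and~\eqref{eq:flat}, gives
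\begin{equation}
\Ex\,\varrho\big(F(\zv),F(\zv')\big)\le2^{(n-1)i}\,T\lesssim\Sigma\triangleq\frac1{\mu(Q)}\sum_{j=i}^N2^{j-i}\sum_{A\in\Bd_j}\mu(A)\,\omega(A).
\label{eq:poincare}
\end{equation}

Now let $(\uv,\xv)$ and $(\uv',\xv')$ be independent, each conditioned on its signal lying in $Q$. By~\eqref{eq:flat}, each leaf has comparable probabilities under $\xv$ and under $\zv$. Thus $\Ex\,\varrho(F(\xv),F(\xv'))\lesssim\Sigma$. Every leaf belongs to some $\Bd_j$, so~\eqref{eq:inside} gives $\Ex\,\varrho(\uv,F(\xv))\le\Sigma$. On the other hand, $\Ex\,\varrho(\uv,\uv')\ge\delta/2$ by Lemma~\ref{lem:basic}(b). Together these show that
\begin{equation}
1\lesssim\Sigma/\delta .
\label{eq:spread}
\end{equation}

\subsection{Bound on $\Sigma$}

For $j<j_0$ we use $\omega\le\delta$ and~\eqref{eq:mass}. These levels contribute to $\Sigma/\delta$ at most a constant times
\begin{equation}
\sum_{j<j_0}2^{j-i}\,2^{3\eta(j_0-j)}\,G\lesssim2^dG .
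\label{eq:coarse}
\end{equation}
For $j_0\le j\le N$, the Cauchy--Schwarz inequality and the definition of $W(Q)$ give
\begin{equation}
\sum_{A\in\Bd_j}\mu(A)\,\omega(A)\le\Big(\mu(\Bd_j)\,2^{\eta(j-j_0)}\,4^{-bj}\,W(Q)\Big)^{1/2}.
\end{equation}
Since $\delta=c_0\,p(Q)^{1/k}2^{-bi}$, level $j$ contributes to $\Sigma/\delta$ at most a constant times
\begin{equation}
2^{-(b-1)d}\,2^{-(b-1-\eta/2)(j-j_0)}\,\sqrt H\,\sqrt{\mu(\Bd_j)/\mu(Q)} .
\end{equation}
Recall that $b-1\ge4\eta$. By~\eqref{eq:mass}, the levels $j_0\le j<N$ are bounded by a geometric series whose sum is at most a constant times $2^{-(b-1)d}\sqrt{HG}$. Level $N$ contributes at most a constant times $2^{-(b-1)d}\,2^{-\eta(N-j_0)}\sqrt H$. Substituting these two bounds and~\eqref{eq:coarse} into~\eqref{eq:spread} proves~\eqref{eq:local}.

\end{document}
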